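\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\eb}{{\bar e}}
\newcommand{\av}{\mathbf a}\newcommand{\bv}{\mathbf b}
\newcommand{\gv}{\mathbf g}\newcommand{\hv}{\mathbf h}
\newcommand{\kv}{\mathbf k}\newcommand{\qv}{\mathbf q}
\newcommand{\uv}{\mathbf u}\newcommand{\vv}{\mathbf v}
\newcommand{\wv}{\mathbf w}\newcommand{\xv}{\mathbf x}
\newcommand{\yv}{\mathbf y}\newcommand{\zv}{\mathbf z}
\newcommand{\Am}{\mathbf A}\newcommand{\Om}{\mathbf O}
\newcommand{\Sm}{\mathbf S}\newcommand{\Um}{\mathbf U}
\newcommand{\Vm}{\mathbf V}\newcommand{\Zm}{\mathbf Z}
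\newcommand{\Xim}{\boldsymbol\Xi}
\newcommand{\thv}{\boldsymbol\theta}
\newcommand{\vtv}{\boldsymbol\vartheta}
\newcommand{\xiv}{\boldsymbol\xi}
\newcommand{\psv}{\boldsymbol\psi}

\title{Concentration of Vector Approximate Message Passing\\ over All Iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vector approximate message passing (VAMP) and its generalized version (GVAMP) estimate a signal observed through an $M\times N$ rotationally invariant matrix. Their performance is predicted by a low-dimensional recursion called state evolution. Cademartori and Rush bounded the probability of an $\epsilon$-deviation from this prediction at iteration $k$ with exponent $N\epsilon^2/(C^k(k!)^{22})$, which covers order $\log N/\log\log N$ iterations. We remove the factorial, and show that the resulting horizon of order $\log N$ is optimal for general Lipschitz denoisers. We then consider smooth denoisers whose state evolution converges to a linearly stable fixed point satisfying the de Almeida--Thouless condition. For these, the probability that an $\epsilon$-deviation ever occurs is at most $Ce^{-cN\epsilon^2}$, and the iterates converge geometrically at finite $N$. The de Almeida--Thouless condition is automatic in log-concave models. For Bayes-optimal VAMP with a subgaussian log-concave prior, we verify all the hypotheses.
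\end{abstract}

\tableofcontents

\section{Introduction}

Approximate message passing (AMP) algorithms solve high-dimensional estimation problems by alternating matrix multiplications with entrywise denoising. We consider recovering $\xv_0\in\RR^N$ from a known matrix $\Am\in\RR^{M\times N}$ and an observation
\begin{equation}\label{eq:glm}
\yv=h(\Am\xv_0,\wv),
\end{equation}
where $h$ acts entrywise and $\wv$ is noise. An important case is the linear model
\begin{equation}\label{eq:lin}
\yv=\Am\xv_0+\wv,\qquad \wv\sim N(\mathbf 0,\gamma_w^{-1}\mathbf I).
\end{equation}
For rotationally invariant $\Am$, these models are handled by GVAMP \cite{GVAMP} and VAMP \cite{VAMP}, respectively. When $k$ is fixed and $N\to\infty$, state evolution gives the limit of any pseudo-Lipschitz loss of the $k$th estimate.

Cademartori and Rush \cite[Theorem 1]{CR} made this quantitative. They bound the probability that the loss differs from its limit by $\epsilon$ or more by
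\begin{equation}\label{eq:old}
C^{k+1}(k!)^{16}\exp\Big(-\frac{N\epsilon^2}{C^{k+1}(k!)^{22}}\Big).
\end{equation}
This is informative for order $\log N/\log\log N$ iterations. In practice one fixes $N$ and iterates until convergence, so one would like a bound in which $k$ does not appear. We prove the following.

\begin{itemize}
\item For Lipschitz denoisers, \eqref{eq:old} improves to $C\exp(-N\epsilon^2/C^{k+1})$ (Theorem~\ref{thm:log}). In this generality the exponential dependence on $k$ is necessary, and state evolution can be wrong by a constant after $\frac12\log_2N$ iterations (Proposition~\ref{prop:sharp}).
\item If the denoisers are smooth and state evolution converges to a fixed point satisfying two stability conditions, the bound $Ce^{-cN\epsilon^2}$ holds for the supremum over all $k\ge0$ (Theorem~\ref{thm:all}). Both conditions concern matrices of size at most $6\times6$, and one is automatic in log-concave models.
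\item For Bayes-optimal VAMP with a subgaussian log-concave prior, the bound over all $k$ needs no stability hypothesis. It holds for every noise level, aspect ratio and bounded nonzero singular value distribution (Theorem~\ref{thm:bayes}).
\end{itemize}

\subsection{Related Work}

State evolution for a fixed number of iterations of VAMP and its relatives is studied in \cite{OAMP,VAMP,Takeuchi,TK}, and more recently in \cite{ZJVM,LAP}. The bound \eqref{eq:old} extends the Gaussian analysis of Rush and Venkataramanan \cite{RV}. We know of no longer horizon than that of \cite{CR} for these algorithms.

More is known for Gaussian matrices. Reeves \cite{Reeves} reaches a logarithmic horizon for general Lipschitz iterations and gives lower bounds. His constants depend on the condition number of the covariance across iterations, which degenerates when the iterates converge. Li and Wei \cite{LW1,LW2} reach polynomial horizons in spiked models and in sparse and robust regression. Chen, Shen and Xu \cite{CSX} reach $N^{1/3}/\mathrm{polylog}\,N$ iterations in phase retrieval. These arguments reveal new directions of the matrix at each iteration, and so stop before iteration $N$.

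Convergence at finite $N$ was proved by Celentano, Fan and Mei \cite{CFM} for AMP in $\mathbb Z_2$ synchronization at large signal strength. Gerbelot, Abbara and Krzakala \cite{GAK} prove convergence of VAMP with frozen parameters under sufficient strong convexity.

Our proofs use several earlier ideas. The representation of a Haar matrix by Gaussian vectors is a version of Lu's Householder dice \cite{Lu}. Following \cite{LW1}, we write iterates as combinations of Gaussian vectors and control the random coefficients by a uniform law. As in \cite{Reeves}, we reveal the matrix along a comparison process. The link between the de Almeida--Thouless condition and the merging of successive iterates is due to Bolthausen \cite{Bolthausen}. For VAMP-type algorithms, that condition was identified as a stability threshold in \cite{OC,TK}. The splitting in Section~\ref{sec:contraction} is modelled on the proof of Haagerup's inequality \cite{Haagerup}.

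The main new ingredient is Lemma~\ref{lem:contract}, which shows that a fixed number of steps of the algorithm contracts distances throughout a neighborhood whose radius does not shrink with $N$.

\subsection{Notation}

For $\av,\bv\in\RR^n$ we use the \emph{normalized} quantities
\[
\langle\av\rangle=\frac1n\sum_i[\av]_i,\qquad
\langle\av,\bv\rangle=\frac1n\sum_i[\av]_i[\bv]_i,\qquad
\|\av\|^2=\langle\av,\av\rangle .
\]
Parameters and coefficient vectors carry the Euclidean norm $|\cdot|$. Tuples are normed by the root of the sum of squares. If $\Zm$ has columns $\zv_r\in\RR^n$, then $\Zm^*\av=(\langle\zv_r,\av\rangle)_r$ and $\|\Zm\|=\sup_{|a|=1}\|\Zm a\|$. The spectral radius is written $\spr$.

We write $\phi\in\mathrm{PL}(2)$ if $|\phi(a)-\phi(b)|\le L(1+|a|+|b|)|a-b|$ for some $L$. Constants $C,c>0$ may change between lines. They may depend on the model, the algorithm and $\phi$, but not on $N$, $\epsilon$ or the iteration number.

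\subsection{Outline}

Section~\ref{sec:alg} defines the algorithms and Section~\ref{sec:main} states the results. Section~\ref{sec:general} derives them from a theorem about a more general recursion, and Section~\ref{sec:conclusion} describes what remains open. Sections~\ref{sec:contraction}--\ref{sec:useful} prove the remaining lemmas.

\section{Vector AMP and its Generalized Variant}\label{sec:alg}

Let $\Am=\Um\Sm\Vm^T$ be a singular value decomposition. Both algorithms alternate between the original coordinates, called \emph{side} $e=0$, and the singular vector coordinates, called side $e=1$. We write $\eb=1-e$.

VAMP has $d=1$ \emph{channel}, of length $N_1=N$. GVAMP has $d=2$ channels, of lengths $N_1=N$ and $N_2=M$. Put $n=\max_jN_j$ and $\delta_j=N_j/n$. Vectors, including the vector of singular values, are padded with zeros to length $n$. Likewise, a function with values in channel $j$, and any derivative $\partial_j=\partial/\partial q^j$, is taken to be zero on rows $i>N_j$.

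The changes of coordinates, and the signal on each side, are
\[
\Om^0=(\Vm^T,\Um^T),\quad \Om^1=(\Vm,\Um),\quad
\vtv^0=(\xv_0,\Am\xv_0),\quad \vtv^1=(\Vm^T\xv_0,\Sm\Vm^T\xv_0).
\]
For VAMP only the first components are kept. Side $e$ has a function $f^e(q,\theta,w,\gamma)\in\RR^d$, which is applied row by row. Its arguments are the iterate, the signal, the remaining data $\wv^e$ of that side, and precisions $\gamma\in[\gamma_{\min},\gamma_{\max}]^d\subset(0,\infty)^d$. Given denoisers $g_x$ and $g_z$, these functions are
\begin{align*}
\text{VAMP:}\quad& f^0=g_x(q,\gamma),&
f^1&=\frac{\gamma_ws(s\theta+\tilde w)+\gamma q}{\gamma_ws^2+\gamma},\\
\text{GVAMP:}\quad& f^0=\big(g_x(q^1,\gamma^1),\,g_z(q^2,h(\theta^2,w),\gamma^2)\big),&
f^1&=(1,s)\,\frac{\gamma^1q^1+\gamma^2sq^2}{\gamma^1+\gamma^2s^2}.
\end{align*}
Here superscripts on $q,\theta,\gamma$ index channels, $s$ is the singular value of the row, and $\tilde w$ is its entry of $\Um^T\wv$. The signal enters only through $\yv$.

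Let $\mathcal T$ be the projection onto an interval $[t_{\min},t_{\max}]\subset(0,1)$. Let $\Gamma(\gamma,\alpha)$ be $\gamma(1-\alpha)/\alpha$ clipped to $[\gamma_{\min},\gamma_{\max}]$, channel by channel. Define
\[
F^{e,j}(q,\theta,w,\gamma,\alpha)=\frac{f^{e,j}(q,\theta,w,\gamma)-\alpha^jq^j}{1-\alpha^j}.
\]
Half-step $t\ge0$ takes place on side $e=t\bmod2$ and is given by
\begin{equation}\label{eq:alg}
\begin{aligned}
\alpha_t^j&=\mathcal T\big(\delta_j^{-1}\langle\partial_jf^{e,j}(\qv_t,\vtv^e,\wv^e,\gamma_t)\rangle\big),&
\vv_t&=F^e(\qv_t,\vtv^e,\wv^e,\gamma_t,\alpha_t),\\
\gamma_{t+1}&=\Gamma(\gamma_t,\alpha_t),&
\qv_{t+1}^j&=\Om^{e,j}\vv_t^j.
\end{aligned}
\end{equation}
As in \cite{CR}, we start from $\qv_0=\Om^1\vv_{-1}$ for a random vector $\vv_{-1}$. In the notation of that paper, $\qv_{2k}=(\mathbf r_{1k},\mathbf p_{1k})$ and $\vv_{2k}=(\mathbf r_{2k},\mathbf p_{2k})$. The estimate at iteration $k$, called $\hat\xv_{1k}$ there, is
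\[
\hat\xv_k=g_x(\qv^1_{2k},\gamma^1_{2k}).
\]
We omit the side index when it is clear.

\section{Main Result}\label{sec:main}

The state evolution, defined in Section~\ref{sec:SE}, is a deterministic sequence $\pi_t=(\mu_t,\sigma_t,\bar\gamma_t)\in\RR^{3d}$ with $\pi_{t+1}=\Phi^e(\pi_t)$. It also specifies limiting divergences $\bar\alpha_t$ and limiting estimates $\hat X_k$.

\subsection{Assumptions for the Main Results}

\textbf{Assumption 0.} The ratio $M/N$ and the initial precision $\gamma_0$ are fixed. The signal, the noise, the singular values and the channels of $\vv_{-1}$ are independent. Each has i.i.d.\ subgaussian entries whose law does not depend on $N$. The singular values are bounded. Neither they nor the signal entries are almost surely zero. For VAMP, the model is \eqref{eq:lin}.

\textbf{Assumption 1.} $\Um$ and $\Vm$ are Haar orthogonal, and independent of each other and of the variables above. For VAMP, $\Um$ may instead be deterministic.

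\textbf{Assumption 2.} Put $H=1+|q|+|\theta|+|w|$. Each function $u\in\{f^{e,j},\partial_lf^{e,j}\}$ satisfies $|u|\le LH$ and
\[
|u(q,\theta,w,\gamma)-u(q',\theta',w,\gamma')|\le L\big(|q-q'|+|\theta-\theta'|+H|\gamma-\gamma'|\big).
\]

\textbf{Assumption 3.} There is $K$ such that $|\mu_t^j|\le K$, $1/K\le\sigma_t^j\le K$ and $\bar\alpha_t^j\in[t_{\min},t_{\max}]$ for all $t,j$.

\medskip
The next two assumptions are used only for the bound over all iterations.

\textbf{Assumption 4.} The functions $f^{e,j}$ and $\partial_lf^{e,j}$ are differentiable in $(q,\gamma)$, with derivatives continuous in $(q,\theta,\gamma)$. The limits $\pi_*^e=(\mu_*^e,\sigma_*^e,\gamma_*^e)=\lim_k\pi_{2k+e}$ exist. The values $\gamma_*^e$ and $\alpha_*^e=\lim_k\bar\alpha_{2k+e}$ lie in the interiors of the clipping intervals. The Jacobians $J^e$ of $\Phi^e$ at $\pi_*^e$ satisfy $\spr(J^1J^0)<1$.

\textbf{Assumption 5} (de Almeida--Thouless condition). The number $\chi$ in \eqref{eq:AT} is less than $1$.

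\begin{rem}\rm
Assumptions 0--3 describe the setting of \cite{CR}, with the uniformity in the iteration number made explicit. The smoothness requirements on $f^1$ hold automatically. The lower bound on $\sigma_t$ plays the role of the rule in \cite{CR} that stops the algorithm when the error variance is small. We do not need their log-concavity assumption. Nor do we need their second stopping rule, which applies once successive iterates are close and therefore ends a convergent run after boundedly many steps.
\end{rem}

\subsection{Main Results}

Fix $\phi\in\mathrm{PL}(2)$ on $\RR^2$ and put
\[
\Delta_k=\frac1N\sum_{i=1}^N\phi([\hat\xv_k]_i,[\xv_0]_i)-\E\,\phi(\hat X_k,X_0).
\]

\begin{theorem}[Logarithmic horizon]\label{thm:log}
Under Assumptions 0--3, VAMP and GVAMP satisfy, for all $k\ge0$ and $\epsilon\in(0,1)$,
\[
\P\Big(\max_{r\le k}|\Delta_r|\ge\epsilon\Big)\le C\exp\big(-N\epsilon^2/C^{k+1}\big).
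\]
\end{theorem}

\begin{prop}[Sharpness]\label{prop:sharp}
There are an instance of VAMP satisfying Assumptions 0--3, a function $\phi\in\mathrm{PL}(2)$ and constants $c,k_0>0$ such that, for all large $N$,
\[
\P\Big(|\Delta_k|\ge c\min\{1,2^kN^{-1/2}\}\text{ for all }k\ge k_0\Big)\ge c .
\]
This instance satisfies every part of Assumptions 4 and 5 except $\spr(J^1J^0)<1$.
\end{prop}

\begin{theorem}[All iterations]\label{thm:all}
Under Assumptions 0--5, VAMP and GVAMP satisfy, for all $\epsilon\in(0,1)$,
\begin{equation}\label{eq:all}
\P\Big(\sup_{k}|\Delta_k|\ge\epsilon\Big)\le Ce^{-cN\epsilon^2}.
\end{equation}
There is also $\rho<1$ such that, with probability at least $1-Ce^{-cN}$, the estimates have a limit $\hat\xv_\infty$ and
\begin{equation}\label{eq:conv}
\|\hat\xv_k-\hat\xv_\infty\|\le C\rho^k\quad\text{for all }k.
\end{equation}
Assumption 5 follows from the others if the derivatives of the denoisers in their first argument lie in $(0,1]$.
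\end{theorem}

The exponent $N\epsilon^2$ is optimal, as a Gaussian signal and $\phi(\hat x,x)=x$ show. The last sentence of the theorem covers both standard denoisers for a log-concave prior or likelihood $p$. If $\log p$ is twice differentiable, the MAP denoiser has derivative $\gamma/(\gamma-(\log p)'')$. The MMSE denoiser has derivative $\gamma$ times the posterior variance, which is at most $1$ by \cite{BL}.

\begin{theorem}[Bayes-optimal VAMP]\label{thm:bayes}
Consider VAMP under Assumptions 0 and 1. Suppose that $X_0$ has a log-concave density, and let $g_x(r,\gamma)=\E[X_0\mid X_0+\gamma^{-1/2}Z=r]$ with $Z\sim N(0,1)$ independent of $X_0$. Start at the linear step, from $\vv_0=(\E X_0)\mathbf 1$ and $\gamma_1=1/\Var X_0$. For any fixed, sufficiently wide clipping intervals, \eqref{eq:all} and \eqref{eq:conv} hold over $k\ge1$, with $\hat X_k=g_x(X_0+\bar\gamma_{2k}^{-1/2}Z,\bar\gamma_{2k})$.
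\end{theorem}

\subsection{State Evolution}\label{sec:SE}

Let $\iota$ be a uniformly chosen row in $\{1,\dots,n\}$. On each side, let $W$ be the data of that row, and let $S$ denote its singular value. The signal variables are $\Theta=(X_0,Z_0)$ on side 0 and $\Theta=(\tilde X,S\tilde X)$ on side 1, with component $j$ set to zero if $\iota>N_j$. Here $X_0$ has the law of a signal entry, and
\[
\tilde X\sim N(0,\E X_0^2),\qquad Z_0\sim N\big(0,\delta_2^{-1}\E S^2\,\E X_0^2\big).
\]
These three variables are independent of each other and of $(\iota,W)$. Thus $\E(\Theta^j)^2$ is the same on both sides.

Let $G^j=\delta_j^{-1/2}1\{\iota\le N_j\}Z^j$ with independent standard normals $Z^j$, so that $\E(G^j)^2=1$. Given $\pi=(\mu,\sigma,\gamma)$, put
\[
Q^j=\mu^j\Theta^j+\sigma^jG^j,\qquad
\bar\alpha^j=\delta_j^{-1}\E\,\partial_jf^{e,j}(Q,\Theta,W,\gamma),\qquad
V=F^e(Q,\Theta,W,\gamma,\bar\alpha).
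\]
Then $\Phi^e(\pi)=(\mu_+,\sigma_+,\gamma_+)$, where
\begin{equation}\label{eq:SE}
\mu_+^j=\frac{\E[\Theta^jV^j]}{\E(\Theta^j)^2},\qquad
(\sigma_+^j)^2=\E(V^j-\mu_+^j\Theta^j)^2,\qquad
\gamma_+=\Gamma(\gamma,\bar\alpha).
\end{equation}
The initial values $\mu_0,\sigma_0$ come from \eqref{eq:SE} with $V=[\vv_{-1}]_\iota$, and $\bar\gamma_0=\gamma_0$. The limiting estimate is
\[
\hat X_k=g_x\big(\mu^1_{2k}X_0+\sigma^1_{2k}\delta_1^{-1/2}Z^1,\ \bar\gamma^1_{2k}\big).
\]
The choice of $\bar\alpha$ and Gaussian integration by parts give, for every $\pi$,
\begin{equation}\label{eq:stein}
\E\,\partial_jF^j=0,\qquad \E[G^jV^j]=0.
\end{equation}
For VAMP one has $\mu_{2k}=1$ for $k\ge1$, which gives the usual description as signal plus Gaussian noise. We keep the coefficient $\mu$, as in \cite{TK}, because it is zero at initialization and need not equal one for GVAMP.

Under Assumption 4, let $D^e_{jl}=\partial_lF^{e,j}(Q,\Theta,W,\gamma^e_*,\alpha^e_*)$ with $Q$ taken at $\pi^e_*$. Define
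\begin{equation}\label{eq:AT}
B^e_{jl}=\delta_j^{-1}\E(D^e_{jl})^2,\qquad \chi=\spr(B^1B^0).
\end{equation}
For VAMP, $\chi=\prod_e\Var(\partial_1f^e)/(1-\alpha_*^e)^2$.

\section{A General Concentration Result}\label{sec:general}

We now study \eqref{eq:alg} with arbitrary functions $f^0,f^1$. The following conditions replace Assumptions 0 and 1.

\subsection{Conditions}

\textbf{Condition 0.} There are vectors $\thv^e$ such that the $2n$ rows $([\thv^e]_i,[\wv^e]_i)$ are independent and uniformly subgaussian. On each side, the law of a uniformly chosen row $(\Theta^e,W^e)$, jointly with the indicators $1\{\iota\le N_j\}$, does not depend on $n$. Also $\E(\Theta^{0,j})^2=\E(\Theta^{1,j})^2>0$, and $\vv_{-1}$ is part of $\wv^1$.

\textbf{Condition 1.} Let $\hat\thv^{e,j}=\thv^{e,j}/\|\thv^{e,j}\|$, or a fixed unit vector if $\thv^{e,j}=\mathbf 0$. Given the rows, the matrices $\Om^{0,j}=(\Om^{1,j})^T$ are independent and Haar distributed subject to $\Om^{0,j}\hat\thv^{0,j}=\hat\thv^{1,j}$.

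\textbf{Condition 2.} $\vtv^{e,j}=\lambda^{e,j}\thv^{e,j}$, where $\P(|\lambda^{e,j}-1|\ge\epsilon)\le Ce^{-cn\epsilon^2}$ for $\epsilon\in(0,1)$.

\begin{lem}\label{lem:translate}
Under Assumptions 0 and 1, VAMP and GVAMP satisfy Conditions 0--2 with $\thv^{0,1}=\xv_0$ and the row laws of Section~\ref{sec:SE}.
\end{lem}

\begin{proof}
Give $\thv^{1,1}$ the direction $\Vm^T\hat\thv^{0,1}$ and the length of an independent vector of $N$ i.i.d.\ copies of $\tilde X$. For GVAMP put $\thv^{1,2}=\Sm\thv^{1,1}$. Give $\thv^{0,2}$ the direction $\Um\hat\thv^{1,2}$ and the length of an independent vector of $M$ i.i.d.\ copies of $Z_0$.

Each of the two directions is uniform given the row data defined before it. Hence $\thv^{1,1}$ and $\thv^{0,2}$ are independent Gaussian vectors, independent of the variables in Assumption 0. Conditioning on them imposes exactly the constraints in Condition 1. For VAMP, $\Um^T\wv$ is Gaussian and independent of the other data. Finally, each $\lambda^{e,j}$ is a product of at most two ratios of the form $\|\thv^{e',l}\|/\|\thv^{1-e',l}\|$, so Bernstein's inequality gives Condition 2.
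\end{proof}

\subsection{Notation}

Write $\uv_t=(\qv_t,\gamma_t)$, and write \eqref{eq:alg} as $\uv_{t+1}=\Psi^e(\uv_t)$. The \emph{defect} at time $t$ of any sequence $(\uv'_t)$ is $\|\uv'_{t+1}-\Psi^e(\uv'_t)\|$. For $\phi\in\mathrm{PL}(2)$ define the test average
\[
\mathcal A(\uv)=\frac1{N_1}\sum_{i\le N_1}\phi\big([f^{e,1}(\qv,\vtv,\wv,\gamma)]_i,[\thv]_i,[\wv]_i\big).
\]
Its prediction is $\bar{\mathcal A}_t=\E[\phi(f^{e,1}(Q,\Theta,W,\bar\gamma_t),\Theta,W)\mid\iota\le N_1]$, with $Q$ taken at $\pi_t$.

If $\|\qv\|,\|\vtv\|,\|\thv\|,\|\wv\|\le C$, then for every $\uv'$,
\begin{equation}\label{eq:lip}
\|\Psi(\uv')-\Psi(\uv)\|\le C\|\uv'-\uv\|,\qquad
|\mathcal A(\uv')-\mathcal A(\uv)|\le C\|\uv'-\uv\|(1+\|\uv'-\uv\|).
\end{equation}
This follows from Assumption 2 and Cauchy--Schwarz, by changing first the scalar parameters at $\qv$ and then the vector.

Under Assumptions 4 and 5, put $\tilde B^e_{jl}=\delta_j^{-1}\E(D^e_{lj})^2$. The product $\tilde B^0\tilde B^1$ is conjugate to $(B^1B^0)^T$, so it has spectral radius $\chi$. Hence there are $\varrho<1$, positive vectors $\omega^e,\nu^e\in\RR^d$ and norms $|\cdot|_e$ on $\RR^{3d}$ such that
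\begin{equation}\label{eq:weights}
B^e\omega^e\le\varrho^2\omega^\eb,\qquad
\tilde B^e\nu^\eb\le\varrho^2\nu^e,\qquad
|J^e\dot\pi|_\eb\le\varrho|\dot\pi|_e .
\end{equation}
To see this, place the matrices of the two sides in the off-diagonal blocks of one matrix $\mathsf M$. For the first two claims use $\sum_r\varrho^{-2r}\mathsf M^r\mathbf 1$. For the third use the norm $\sum_r\varrho^{-r}|\mathsf M^r\cdot|$.

\subsection{General Algorithm Concentration}

\begin{theorem}\label{thm:general}
Suppose Conditions 0--2 and Assumptions 2 and 3 hold, and let $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] $\P(\max_{r\le t}|\mathcal A(\uv_r)-\bar{\mathcal A}_r|\ge\epsilon)\le C\exp(-n\epsilon^2/C^{t+1})$ for all $t$.
\item[(b)] If Assumptions 4 and 5 also hold, then $\P(\sup_t|\mathcal A(\uv_t)-\bar{\mathcal A}_t|\ge\epsilon)\le Ce^{-cn\epsilon^2}$. Moreover, for some $\rho<1$ and with probability at least $1-Ce^{-cn}$, we have $\|\uv_t\|\le C$ and $\|\uv_{t+2}-\uv_t\|\le C\rho^t$ for all $t$.
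\end{enumerate}
\end{theorem}

The proof uses three lemmas. The first describes what is learned about $\Om$ by applying it to adaptively chosen vectors.

In each channel we keep an orthonormal family on each side, which initially consists of $\hat\thv^{e,j}$. A \emph{query} is a vector on some side $e$ and in some channel $j$, chosen using the rows and the information revealed so far. To answer it, we add one unit vector $\bv$ to that family so that the query lies in the enlarged span. If the query is already in the span, $\bv$ is any unit vector orthogonal to the family. We then reveal $\Om^{e,j}\bv$ and add it to the family on side $\eb$. We call $\bv$ a \emph{sent} vector and $\Om^{e,j}\bv$ a \emph{received} vector.

Thus $\Om^{e,j}$ maps the sent vectors of side $e$ to the received vectors of side $\eb$, and the received vectors to the sent ones. Let $\Xim^{e,j}$ have the received vectors of side $e$ as its columns.

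\begin{lem}\label{lem:explore}
Consider at most $cn$ queries whose sides and channels are fixed in advance. Using auxiliary randomness, one can reveal with each received vector a companion $\zv$ with the following properties. The companions are independent of each other and of the rows. In channel $j$, their first $N_j$ entries are i.i.d.\ $N(0,1/\delta_j)$. If $\Zm^{e,j}$ is the matrix of companions after $\ell$ queries and $1\le x\le n$, then with probability at least $1-Ce^{-x}$,
\[
\|\Zm^{e,j}-\Xim^{e,j}\|\le C\sqrt{(\ell+x)/n}\quad\text{for all }e,j.
\]
\end{lem}

\begin{proof}
A Haar matrix conditioned on its action on a subspace is a uniform isometry between the orthogonal complements \cite[Lemma 4]{VAMP}. So, given the past, a new received vector $\xiv$ is uniform on the unit sphere orthogonal to the existing family $\bv_1,\dots,\bv_r$ on its side. Put
\[
\zv=R\,\xiv+\sum_{i\le r}Y_i\bv_i,
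\]
where $N_jR^2$ is chi-squared with $N_j-r$ degrees of freedom, $Y_i\sim N(0,1/N_j)$, and these variables are new and independent. Given the past, $\zv$ has the stated Gaussian law. This proves the independence claim.

The norm of $\Zm-\Xim$ is at most $\max|R-1|$ plus the norm of the array of the $Y$'s. That array has at most $\ell+1$ rows and columns, and its entries are independent and either $N(0,1/N_j)$ or zero. The standard bounds recalled in Section~\ref{sec:useful} finish the proof.
\end{proof}

We next build a comparison sequence that uses the state evolution parameters. For $p=(\mu,a,\gamma,\alpha)$, where $a=(a^j)$ consists of coefficient vectors, put
\[
\qv^j(p)=\mu^j\thv^j+\Zm^ja^j,\qquad \vv(p)=F(\qv(p),\thv,\wv,\gamma,\alpha).
\]
Start from $\bar\vv_{-1}=\vv_{-1}$. At time $t\ge0$, query each $\bar\vv^j_{t-1}$, and let $\tilde a^j_t$ be its coordinates along the sent vectors of its side. Define
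\[
a^j_t=\sigma^j_t\,\tilde a^j_t/|\tilde a^j_t|,\qquad
p_t=(\mu_t,a_t,\bar\gamma_t,\bar\alpha_t),\qquad
\bar\uv_t=(\qv(p_t),\bar\gamma_t),\qquad \bar\vv_t=\vv(p_t).
\]
If $\tilde a_t^j=0$, any direction may be used. Coefficient vectors are padded with zeros when compared. For $x\ge1$ put
\[
\epsilon_t=\sqrt{\frac{x+t+1}{n}}\le\sqrt{t+1}\,\epsilon_0,\qquad
\hat\epsilon_t=\epsilon_0+\sum_{r<t}\epsilon_r|p_{r+2}-p_r|^{1/2}.
\]

\begin{lem}\label{lem:compare}
Under the hypotheses of Theorem~\ref{thm:general}(a), for $1\le x\le cn$ there is an event $\mathcal E_x$ of probability at least $1-Ce^{-x}$ on which the following hold for all $t\le cn$.
\begin{enumerate}
\item[(a)] $\|\uv_0-\bar\uv_0\|\le C\epsilon_0$, $|\tilde a_t-a_t|\le C\epsilon_t$, and $\|\bar\uv_t\|,\|\vtv\|,\|\thv\|,\|\wv\|\le C$. Also $|a|/2\le\|\Zm^{e,j}a\|\le2|a|$ for all $a$.
\item[(b)] The defect of $\bar\uv$ at time $t$, and $|\mathcal A(\bar\uv_t)-\bar{\mathcal A}_t|$, are at most $C\min\{\epsilon_t,\hat\epsilon_t\}$.
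\item[(c)] $\|\bar\vv^j_{t+2}-\bar\vv^j_t\|^2$ is within $C\epsilon_t$ of the function $(p,p')\mapsto\E\|\vv^j(p)-\vv^j(p')\|^2$ evaluated at $(p_{t+2},p_t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Restrict $p$ by $|\mu^j|,|a^j|\le K$ and by the clipping intervals. At time $t$ it has $O(t+1)$ coordinates. Consider the averages
\[
\langle\thv^j,\vv^j(p)\rangle,\quad \|\vv^j(p)\|^2,\quad
\langle\partial_jf^j(\qv(p),\thv,\wv,\gamma)\rangle,\quad
\mathcal A(\qv(p),\gamma)\text{ with $\thv$ in place of $\vtv$},
\]
which we call the basic averages. Consider also $\|\vv^j(p)-\vv^j(p')\|^2$ and $\langle\Zm^jb,\vv^j(p)\rangle$ for $|b|\le1$.

By Assumption 2, the rows of $\vv(p)$, $f$ and $\partial_jf^j$ are bounded and Lipschitz in $p$ in the subgaussian norm. So the summands of all these averages are bounded and Lipschitz in the subexponential norm, and Lemma~\ref{lem:chain} applies. Let $\mathcal E_x$ be the event that Lemmas~\ref{lem:explore} and \ref{lem:chain} hold at each time $t$ with $x+t$ in place of $x$. We also require that $\|\wv\|\le C$, that $|\lambda^{e,j}-1|\le C\epsilon_0$, and that the empirical second moments of $\thv^0$ and of $(\thv^1,\vv_{-1})$ are within $C\epsilon_0$ of their means. A union bound gives the stated probability. Part (c) and the norm bounds in (a) follow at once.

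There are three kinds of error at time $t$:
\begin{enumerate}
\item[(i)] the centered basic averages, evaluated at $p_t$;
\item[(ii)] $(\Xim^j)^*\bar\vv^j_t$;
\item[(iii)] $(\Zm^j-\Xim^j)a^j_t$.
\end{enumerate}
We claim that each is at most $C\epsilon_t$, and changes by at most $C\epsilon_t|p_{t+2}-p_t|^{1/2}$ between times $t$ and $t+2$.

For (i) this is Lemma~\ref{lem:chain}, and for (iii) it is Lemma~\ref{lem:explore}. For (ii), the vector received at time $t+2$ is orthogonal to $\bar\vv^j_t$. The change is therefore $(\Xim^j)^*(\bar\vv^j_{t+2}-\bar\vv^j_t)$, with $\Xim^j$ taken at time $t+2$. Replacing $\Xim^j$ by $\Zm^j$ costs $C\epsilon_t|p_{t+2}-p_t|$ in the change, and $C\epsilon_t$ in (ii) itself. For deterministic $p$, integration by parts gives
\[
\E\langle\Zm^jb,\vv^j(p)\rangle=(b\cdot a^j)\,\delta_j^{-1}\E\,\partial_jF^j .
\]
By \eqref{eq:stein}, this function of $p$ vanishes at $p_t$ and at $p_{t+2}$. Lemma~\ref{lem:chain} now proves the claim for (ii).

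Summing the changes shows that (i) and (ii) at time $t$, and (iii) at time $t+1$, are $O(\epsilon')$, where $\epsilon'=\min\{\epsilon_t,\hat\epsilon_t\}$. Since $|a_t^j|=\sigma_t^j$, the means of the basic averages at $p_t$ are their state evolution values. In each channel, expand $\bar\vv_t$ in the family on its side. This gives
\begin{gather*}
\Om^e\bar\vv_t=\frac{\langle\thv^e,\bar\vv_t\rangle}{\|\thv^e\|\|\thv^\eb\|}\thv^\eb+\Xim^\eb\tilde a_{t+1}+\Om^e\Xim^e(\Xim^e)^*\bar\vv_t,\\
|\tilde a_{t+1}|^2=\|\bar\vv_t\|^2-\langle\hat\thv^e,\bar\vv_t\rangle^2-|(\Xim^e)^*\bar\vv_t|^2=\sigma_{t+1}^2+O(\epsilon').
\end{gather*}
As $\sigma_{t+1}\ge1/K$, we get $|\tilde a_{t+1}-a_{t+1}|\le C\epsilon'$ and $\|\Om^e\bar\vv_t-\qv(p_{t+1})\|\le C\epsilon'$. The same computation at $t=-1$ completes (a).

Finally, replacing $\thv$ by $\vtv$ costs $C\epsilon_0$, and the empirical divergence at $\bar\uv_t$ is $\bar\alpha_t+O(\epsilon')$. This proves (b).
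\end{proof}

For the third lemma, fix an even $T$ and deterministic unit vectors $\hat a^{e,j}\in\RR^{T/2+1}$. Using the companions revealed up to time $T+1$, define the \emph{reference points}
\[
\gv^{e,j}=\Zm^{e,j}\hat a^{e,j},\qquad
\qv_*^{e,j}=\mu_*^{e,j}\thv^{e,j}+\sigma_*^{e,j}\gv^{e,j},\qquad
\uv_*^e=(\qv_*^e,\gamma_*^e).
\]

\begin{lem}\label{lem:contract}
Under the hypotheses of Theorem~\ref{thm:general}(b), there are $\eta>0$, $C_0\ge1$ and $\rho\in(0,1)$, not depending on $T$ or $\hat a$, with the following property. For each $T$ and $\hat a$, the implication below holds with probability at least $1-C_Te^{-cn}$.

Suppose $\|\Psi^e(\uv_*^e)-\uv_*^\eb\|\le\eta$ for $e=0,1$. Let $\uv',\uv''$ be any sequences that, for $t_0\le t<t_1$, lie within $\eta$ of $\uv_*^{t\bmod2}$ and have defects at most $b$. Then
\begin{equation}\label{eq:contract}
\|\uv'_{t_1}-\uv''_{t_1}\|\le C_0\rho^{t_1-t_0}\|\uv'_{t_0}-\uv''_{t_0}\|+C_0b .
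\end{equation}
\end{lem}

This lemma is discussed in Section~\ref{sec:discuss} and proved in Section~\ref{sec:contraction}.

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
On $\mathcal E_x$, Lemma~\ref{lem:compare} and \eqref{eq:lip} give $\|\uv_{r+1}-\bar\uv_{r+1}\|\le C\|\uv_r-\bar\uv_r\|+C\epsilon_r$. Hence
\begin{equation}\label{eq:crude}
\|\uv_r-\bar\uv_r\|\le C^{r+1}\epsilon_0 .
\end{equation}
Take $x=n\epsilon^2/C_1^{t+1}$ with $C_1$ large. If $x<1$, the claim is trivial. Otherwise $x$ and $t+1$ are at most $n/C_1$, so the lemma applies up to time $t$. Then \eqref{eq:crude}, \eqref{eq:lip} and Lemma~\ref{lem:compare}(b) give $|\mathcal A(\uv_r)-\bar{\mathcal A}_r|<\epsilon$ for all $r\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
We may assume that $n$ is large. We work on $\mathcal E_x$ with $1\le x\le c_1n$, where $c_1$ is a small constant. By dominated convergence, $\Phi^e$ is $C^1$ near $\pi_*^e$. So Assumption 4 gives $|\pi_t-\pi_*^e|+|\bar\alpha_t-\alpha_*^e|\le C\rho^t$, after increasing the constant $\rho<1$ of Lemma~\ref{lem:contract} if needed.

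\emph{Step 1: the comparison sequence settles.} Let $Z,Z'$ be standard Gaussian vectors whose coordinate pairs are independent and have correlations $r_l\in[-1,1]$. Expand a Lipschitz function $u$ in Hermite polynomials and use $1-\prod_lr_l^{k_l}\le\sum_lk_l(1-r_l)$. This gives
\[
\E(u(Z)-u(Z'))^2\le\sum_l2(1-r_l)\,\E(\partial_lu(Z))^2 .
\]
Apply this to $F^j$, conditionally on the row. If $p,p'$ both have the fixed point values of $\mu,\gamma,\alpha$ and $|a^l|$, we obtain
\[
\E\|\vv^j(p)-\vv^j(p')\|^2\le\sum_l\tilde B^e_{lj}\,|a^l-a'^l|^2 .
\]
The vector $\tilde a^j_{t+3}-\tilde a^j_{t+1}$ lists the coordinates of $\bar\vv^j_{t+2}-\bar\vv^j_t$ along the sent vectors, so its norm is at most $\|\bar\vv^j_{t+2}-\bar\vv^j_t\|$. Put $d_t=\sum_j\nu^e_j|a^j_{t+2}-a^j_t|^2$. Lemma~\ref{lem:compare}(a),(c) and \eqref{eq:weights} yield
\[
d_{t+1}\le\varrho^2d_t+C(\epsilon_t+\rho^t).
\]
So, for any $\eta_1>0$, we can choose an even $T$ and then $c_1$ such that $d_T^{1/2}+\rho^T+\epsilon_{T+2}\le\eta_1$.

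\emph{Step 2: the algorithm stays near the reference points.} Apply Lemma~\ref{lem:contract} to every $\hat a$ in a finite $\eta_1$-net. For small $c_1$, this adds at most $Ce^{-x}$ to the failure probability. Choose the net point nearest to $(a_T^j/\sigma_T^j,\,a^j_{T+1}/\sigma^j_{T+1})_j$.

Then $\bar\uv_T$ and $\bar\uv_{T+2}$ are within $C\eta_1$ of $\uv^0_*$, and $\bar\uv_{T+1}$ is within $C\eta_1$ of $\uv_*^1$. By \eqref{eq:lip}, the periodic sequence $\uv_*^{t\bmod2}$ has defects at most $C\eta_1$. These constants do not depend on $T$, so we may fix $\eta_1$ with $C\eta_1\le\eta/(4C_0)$. From now on $T$ is fixed, and constants may depend on it.

Consider a sequence that is within $\eta/(2C_0)$ of $\uv_*^0$ at time $T$ and afterwards has defects at most $\eta/(2C_0)$. Comparing it with the periodic sequence in \eqref{eq:contract} shows, by induction on time, that it stays within $\eta$ of the reference points. By \eqref{eq:crude}, for small $c_1$ this applies to the algorithm at all times $t\ge T$. Applying \eqref{eq:contract} to $(\uv_t)$ and $(\uv_{t+2})$ then gives
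\begin{equation}\label{eq:cauchy}
\|\uv_{t+2}-\uv_t\|\le C\rho^t\qquad\text{for all }t .
\end{equation}
Taking $x=c_1n$ proves the last assertion of (b).

\emph{Step 3: the rate.} Let $t_*=T+1+\lceil\log\epsilon_0/\log\rho\rceil$. For small $c_1$, the number $\epsilon_{t_*+2}\le\sqrt{t_*+3}\,\epsilon_0$ is small. So $\bar\uv$ is defined, and stays within $\eta$ of the reference points, from time $T$ to time $t_*+2$. By \eqref{eq:contract} and \eqref{eq:crude}, $\|\uv_t-\bar\uv_t\|\le C\epsilon_t$ for $t\le t_*+2$.

Combining this with \eqref{eq:cauchy} and $\|\Zm a\|\ge|a|/2$ gives $|p_{t+2}-p_t|\le C(\rho^t+\epsilon_t)$ for $t\le t_*$. Therefore
\[
\hat\epsilon_{t_*}\le C\epsilon_0\sum_{r\le t_*}(r+1)\big(\rho^{r/2}+\epsilon_0^{1/2}\big)\le C\epsilon_0 .
\]
By Lemma~\ref{lem:compare}(b), the defects of $\bar\uv$ up to time $t_*$ are thus at most $C\epsilon_0$. A second use of \eqref{eq:contract} gives $\|\uv_t-\bar\uv_t\|\le C\epsilon_0$, and hence $|\mathcal A(\uv_t)-\bar{\mathcal A}_t|\le C\epsilon_0$, for $t\le t_*$.

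From time $t_*-1$ on, both $\uv_t$ and $\pi_t$ move by at most $C\rho^{t_*}\le C\epsilon_0$ along each parity. The prediction is Lipschitz in $\pi_t$. So $\sup_t|\mathcal A(\uv_t)-\bar{\mathcal A}_t|\le C\sqrt{x/n}$ with probability at least $1-Ce^{-x}$. Take $x=cn\epsilon^2$; the case $x<1$ is trivial.
\end{proof}

\subsection{Theorem~\ref{thm:log} and Theorem~\ref{thm:all} Proofs}

The concentration and convergence statements follow from Lemma~\ref{lem:translate} and Theorem~\ref{thm:general} at the times $t=2k$. It remains to verify Assumption 5 when the denoiser derivatives lie in $(0,1]$.

At the fixed point on side $e$, put $\Pi_{jl}=(\gamma_*^{e,j}/\gamma_*^{e,l})^{1/2}\partial_lf^{e,j}$. On side 0, and on side 1 of VAMP, $\Pi$ is diagonal with entries in $[0,1]$. On side 1 of GVAMP it is an orthogonal projection. In all cases $\sum_l\Pi_{jl}^2\le\Pi_{jj}$. Write $\alpha=\alpha_*^{e,j}=\delta_j^{-1}\E\Pi_{jj}$. Then
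\[
\sum_l\frac{B^e_{jl}}{\gamma_*^{e,l}}
=\frac{\delta_j^{-1}\E\sum_l\Pi_{jl}^2-\alpha^2}{\gamma_*^{e,j}(1-\alpha)^2}
\le\frac{\alpha}{\gamma_*^{e,j}(1-\alpha)}=\frac1{\gamma_*^{\eb,j}} .
\]
On side 0 the inequality is strict for each $j$, because $\Pi_{jj}\in(0,1]$ on the rows of channel $j$ and $\alpha<1$. Thus the nonnegative matrix $B^1B^0$ strictly decreases every entry of the positive vector $(1/\gamma_*^{0,j})_j$. This gives $\chi<1$.\qed

\subsection{Theorem~\ref{thm:bayes} Proof}

We subtract the signal from all iterates. The recursion keeps the form \eqref{eq:alg}, with the two functions
\[
g_x(x_0+q,\gamma)-x_0\qquad\text{and}\qquad\frac{\gamma_ws\tilde w+\gamma q}{\gamma_ws^2+\gamma},
\]
and $x_0$ is now part of the row data. The initial vector is $(\E X_0)\mathbf 1-\xv_0$.

For Conditions 0--2, take an independent standard Gaussian vector as an unused signal $\thv$ on one side. Construct its partner on the other side as in Lemma~\ref{lem:translate}, and set $\vtv=\thv$. After shifting time by one and exchanging the names of the sides, we are in the setting of Theorem~\ref{thm:general}. We check Assumptions 2--5, keeping the original time index. The smoothness requirements follow from Lemma~\ref{lem:logconcave}(a).

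The input $Q$ is now $N(0,\tau)$, with $\tau=\mu^2+\sigma^2$, and is independent of the data. Integration by parts gives $\mu_+=0$ and, before clipping,
\[
\tau_+=\frac{\E f^2-\bar\alpha^2\tau}{(1-\bar\alpha)^2},\qquad
\gamma_+=\frac{\gamma(1-\bar\alpha)}{\bar\alpha}.
\]
On the curve $\tau=1/\gamma$, both half-steps satisfy $\E f^2=\bar\alpha\tau$ and $\partial_\gamma\E f^2=0$. For the denoising step, this holds because $g_x'$ is $\gamma$ times the posterior variance and the posterior mean minimizes the squared error. For the linear step, it follows from $\E f^2=\E[(\gamma_wS^2+\gamma^2\tau)/(\gamma_wS^2+\gamma)^2]$. The first identity gives $\tau_+=1/\gamma_+$. So the curve is invariant, and the initialization lies on it.

When $\E f^2=\bar\alpha\tau$, the formula for $\tau_+$ has zero partial derivative in $\bar\alpha$. Hence $\partial_\gamma\tau_+=0$ on the curve. In the coordinates $(\log\tau,\log\gamma)$, each half-step therefore has a lower triangular Jacobian there. Its diagonal entries are
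\[
\lambda_1=\frac{d\log\gamma_+}{d\log\gamma}\ \text{ along the curve},\qquad
\lambda_2=\frac{\partial\log\gamma_+}{\partial\log\gamma}\ \text{ at fixed }\tau .
\]
For the linear step, put $Y=\gamma/(\gamma_wS^2+\gamma)\in(0,1]$, so that $\bar\alpha=\E Y<1$. Differentiation gives $\lambda_1=\lambda_2=\Var Y/(\bar\alpha(1-\bar\alpha))\in[0,1)$. For the denoising step, Lemma~\ref{lem:logconcave}(b) gives $0\le\lambda_1\le1$ and $|\lambda_2|\le1$. Thus $\spr(J^1J^0)<1$ at any fixed point on the curve, and both half-steps are nondecreasing along the curve.

The linear step outputs a precision in $(0,\gamma_w\E S^2]$, by Jensen's inequality. The denoising step outputs a precision of at least $1/\Var X_0$, by comparison with the best linear estimator. So $\bar\gamma_{2k}$ is monotone and stays in a compact subset of $(0,\infty)$, and it converges. All the $\bar\gamma_t$ and $\bar\alpha_t$ then lie in compact subsets of $(0,\infty)$ and $(0,1)$. Clipping intervals containing these sets in their interiors give Assumptions 3 and 4. Assumption 5 follows as in the previous subsection.\qed

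\subsection{Proposition~\ref{prop:sharp} Proof}

Take $M=3N/4$ and $\gamma_w=1$. Let each singular value be $1$ with probability $2/3$ and $0$ otherwise. Let $\xv_0$ and $\vv_{-1}$ be standard Gaussian, and put
\[
\gamma_0=\tfrac13,\qquad g_x(r,\gamma)=1+a(\gamma)(r-1),\qquad
a(\gamma)=\frac1{1+3^9\gamma^8},\qquad \phi(\hat x,x)=(\hat x-1)^2 .
\]
Clip the precisions to $[1/4,2]$. Choose $[t_{\min},t_{\max}]$ to contain $a([1/4,2])$ and $[1/2,9/10]$ in its interior.

Let $p=\operatorname{rank}(\Am)/N$. When $|p-\frac12|\le\frac1{10}$, no divergence is truncated, and \eqref{eq:alg} gives $\vv_{2k}=\mathbf 1$ and
\[
\qv_{2k+2}=\mathbf 1+\frac{\Am^T(\yv-\Am\mathbf 1)}p,\qquad
\gamma_{2k+1}=\operatorname{clip}\big((3\gamma_{2k})^9\big),\qquad
\gamma_{2k+2}=\operatorname{clip}\Big(\frac{p\,\gamma_{2k+1}}{1+\gamma_{2k+1}-p}\Big).
\]
State evolution has $p=1/2$. It gives $\pi_{2k-1}=(0,1,1)$ and $\pi_{2k}=(1,2,1/3)$ for $k\ge1$, and $\chi=0$ because $g_x$ is affine. So the stated assumptions hold, and for $k\ge1$,
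\[
\Delta_k=a(\gamma_{2k})^2\,\|\qv_2-\mathbf 1\|^2-6\,a(1/3)^2 .
\]
The vector $\Vm^T(\xv_0-\mathbf 1)$ is an $N(\mathbf 0,2\mathbf I)$ vector multiplied by $1+O_P(N^{-1/2})$. Therefore $\|\qv_2-\mathbf 1\|^2=6+O_P(N^{-1/2})$.

Write $\gamma_{2k+2}=H_p(\gamma_{2k})$. This map is nondecreasing. At $(p,\gamma)=(1/2,1/3)$ it has value $1/3$, derivative $3$ in $\gamma$, and derivative $8/9$ in $p$. So there is $b\in(0,1/10)$ with
\[
H_p(\tfrac13+u)\ge\tfrac13+2u+\tfrac12(p-\tfrac12)\qquad\text{whenever }u,\ p-\tfrac12\in[0,b].
\]
By the central limit theorem, the event $N^{-1/2}\le p-\frac12\le b$ has probability bounded away from zero. On it, induction gives $\gamma_{2k}-\frac13\ge\min\{b,2^{k-2}N^{-1/2}\}$ for all $k\ge1$.

Since $a'<0$, with probability at least $c$ we have $|\Delta_k|\ge c\min\{1,2^kN^{-1/2}\}-CN^{-1/2}$ for all $k\ge1$. The second term is absorbed once $k$ and $N$ are large.\qed

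\subsection{Lemma~\ref{lem:contract} Proof Discussion}\label{sec:discuss}

Assumption 5 controls averages of squared derivatives. A single step of the algorithm can still expand some directions, so we study products of $m$ Jacobians for a large constant $m$. Three observations are used.

\textbf{(1)} Near the reference points, a Jacobian differs from a fixed one by an operator of small norm and an operator supported on a few rows. A union bound over these sets of rows handles all trajectories at once.

\textbf{(2)} On the span of a small proportion of $n$ queried vectors, the linearized dynamics are almost triangular, with four diagonal blocks. One block is the Jacobian of state evolution. The other three are controlled by $\chi$. For one of them, this relies on a cancellation that occurs because $\alpha_t$ is the empirical divergence.

\textbf{(3)} The whole space is a sum of $O(m^2)$ coordinate subspaces, each small enough for (2). The resulting polynomial loss is outweighed by exponential decay in $m$.

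\section{Conclusion and Future Work}\label{sec:conclusion}

For general Lipschitz denoisers, state evolution describes VAMP and GVAMP for order $\log N$ iterations, and this cannot be improved. Under Assumptions 4 and 5 it describes them at all iterations, with the optimal exponent $N\epsilon^2$.

We have verified convergence and linear stability of state evolution only for Bayes-optimal VAMP with a log-concave prior. For GVAMP and for MAP denoisers they remain hypotheses, even in log-concave models. We make no claim beyond the logarithmic horizon when $\chi\ge1$. As in \cite{CR}, our regularity assumptions exclude soft thresholding and output denoisers that are discontinuous in $\Am\xv_0$.

\section{Proof of Lemma~\ref{lem:contract}}\label{sec:contraction}

We choose constants in the order $\kappa$, $\zeta_0$, $m$, $\varsigma$, $\eta$. None depends on $T$ or $\hat a$, and we may assume that $n$ is large in terms of $T$. The constants in Step 3 do not depend on any of these choices.

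\subsection*{Step 1: Jacobians near the reference points}

Where clipping is inactive, the map $(\qv,\gamma)\mapsto(\vv,\gamma_+)$ has derivative
\begin{equation}\label{eq:jac}
\begin{aligned}
\dot\alpha^j&=\delta_j^{-1}\Big\langle\sum_l\partial_l\partial_jf^j\,\dot\qv^l+\partial_\gamma\partial_jf^j\cdot\dot\gamma\Big\rangle,\qquad
\dot\gamma_+=\partial_\gamma\Gamma\,\dot\gamma+\partial_\alpha\Gamma\,\dot\alpha,\\
\dot\vv^j&=\sum_l\partial_lF^j\,\dot\qv^l+\partial_\gamma F^j\cdot\dot\gamma+\frac{F^j-\qv^j}{1-\alpha^j}\,\dot\alpha^j .
\end{aligned}
\end{equation}
Products of vectors are entrywise. Let $\mathcal L^e$ be this linear map with its coefficients evaluated at $(\qv_*^e,\thv^e,\wv^e,\gamma_*^e,\alpha_*^e)$. We write $D_{jl}$ also for its coefficient vector $\partial_lF^j$. All coefficients are continuous and grow at most linearly, and $\partial_lF^j$ is bounded.

With probability $1-Ce^{-cn}$ we have $|\lambda^{e,j}-1|\le\eta$, and the divergence is within $C\eta$ of $\alpha_*^e$ throughout the $\eta$-ball around $\uv_*^e$. Given $\varsigma>0$, take $\eta$ so small that clipping is inactive on this ball and Lemma~\ref{lem:continuity} applies with accuracy $\varsigma^2$. Then, with probability $1-Ce^{-cn}$, each coefficient in \eqref{eq:jac} is within $\varsigma^2$ in norm of its reference value throughout the ball. The same holds for its average over any segment in the ball.

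A vector of norm at most $\varsigma^2$ has at most $\varsigma^2n$ entries exceeding $\varsigma$ in absolute value. Let $\Om^e$ act trivially on $\gamma$. It follows that the Jacobian of $\Psi^e$, averaged over any segment in the ball, has the form
\begin{equation}\label{eq:form}
\Om^e(\mathcal L^e+E+R).
\end{equation}
Here $\|R\|\le C\varsigma$, while $E$ acts row by row on $\dot\qv$, has $\|E\|\le C$, and vanishes outside $d^2\varsigma^2n$ rows.

\subsection*{Step 2: further queries}

Put $\zeta=\zeta_0/(8d^2m^2)$. Fix a starting side and a set $I$ of at most $\zeta n$ rows. Let $\mathcal K_0$ be the coordinate basis of the space of pairs $(\dot\qv,\dot\gamma)$ with $\dot\qv$ supported on $I$.

Starting from the queries made up to time $T+1$, continue as follows. First query the coordinate vectors of $I$ on both sides and in every channel. Then, for $r=0,\dots,m-1$ and on alternating sides $e$, query the vector components of $\mathcal L^e\mathcal K_r$, and form the list $\mathcal K_{r+1}=\Om^e(\mathcal L^e\mathcal K_r\cup\mathcal K_0)$.

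These queries are allowed because $\mathcal L^e$ is known at time $T+1$. Their total number is deterministic and at most $\zeta_0n$. For different $I$ we use the same $\Om$ and new auxiliary randomness.

Consider any sequence $\dot\uv_{r+1}=\Om^e(\mathcal L^e+E_r)\dot\uv_r$, $r<m$, where $\dot\uv_0\in\operatorname{span}\mathcal K_0$ and each $E_r$ is as in \eqref{eq:form} and supported on $I$. By induction, $\dot\uv_r\in\operatorname{span}\mathcal K_r$. So all its vector components, before and after each rotation, lie in the span of the final orthonormal families.

In each channel define
\[
\hat\gv^e=\Xim^e\hat a^e,\qquad \hat\hv^e=\Om^\eb\hat\gv^\eb,\qquad
\hv^e=\frac{F^e(\qv^e_*,\thv^e,\wv^e,\gamma^e_*,\alpha^e_*)-\mu_*^\eb\thv^e}{\sigma_*^\eb}.
\]
Let $\mathcal R^e$ be the orthogonal complement of $\hat\gv^e$ in the span of the received vectors. Let $\mathcal S^e$ be that of $\hat\hv^e$ in the span of the sent vectors. The family on side $e$ spans the orthogonal sum of $\RR\hat\thv^e,\RR\hat\gv^e,\RR\hat\hv^e,\mathcal R^e,\mathcal S^e$. The matrix $\Om^e$ maps these five spaces onto $\RR\hat\thv^\eb,\RR\hat\hv^\eb,\RR\hat\gv^\eb,\mathcal S^\eb,\mathcal R^\eb$, in that order.

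On each side let $\mathcal H$ be the finite collection consisting of $\mathbf 1,\thv^j,\gv^j,\hv^j$, the coefficient vectors of $\mathcal L^e$, and the products of these with one $D_{jl}$. Each $\kv\in\mathcal H$ is obtained by applying a function $k$ of at most linear growth to the rows of $(\thv,\wv,\gv)$.

For every $\kappa\in(0,1)$ there are $\zeta_0,c_0>0$ such that the following hold with probability at least $1-Ce^{-c_0n}$, for all $\kv,\kv'\in\mathcal H$ and all unit vectors $\xiv\in\mathcal R^{e,j}$, $\xiv'\in\mathcal R^{e,l}$.
\begin{enumerate}
\item[(F1)] $\|\Zm-\Xim\|\le\kappa$, $\ |\langle\kv,\kv'\rangle-\E[kk']|\le\kappa$, and $|\langle\kv,\xiv\rangle|\le\kappa$.
\item[(F2)] $\big|\langle\xiv,D\xiv'\rangle-1\{j=l\}\,\delta_j^{-1}\E[D1\{\iota\le N_j\}]\langle\xiv,\xiv'\rangle\big|\le\kappa$, whenever $D$ is one of the $D_{j'l'}$ or a product of two of them.
\item[(F3)] $\|1_I\kv\|\le\kappa$ and $\|1_I\xiv\|\le\kappa$.
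\end{enumerate}
Indeed, by Lemma~\ref{lem:explore} we may replace $\xiv=\Xim b$ by $\Zm b$, where $b\perp\hat a$. Since $\hat a$ is deterministic, the restrictions of the matrices $\Zm$ to $\hat a^\perp$ are independent of $(\thv,\wv,\gv)$. For fixed $b,b'$, each inner product or squared norm above is then an average of independent subexponential terms. Its mean is the stated value in (F1) and (F2), and is at most $C\zeta$ in (F3). Bernstein's inequality gives failure probability $e^{-c(\kappa)n}$. These expressions are linear or bilinear in $b,b'$. So a union bound over $1/4$-nets, each of size at most $9^{\zeta_0n}$, proves the claims when $\zeta_0$ is small.

Take $\eta\le\kappa$, and assume the hypothesis of the lemma. The vector part of $\Psi^e(\uv_*^e)$ is within $C\kappa$ of $\Om^e(\mu_*^\eb\thv^e+\sigma_*^\eb\hv^e)$. By (F1), $\qv_*^\eb$ is within $C\kappa$ of $\Om^e(\mu_*^\eb\thv^e+\sigma_*^\eb\hat\hv^e)$. Therefore
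\begin{equation}\label{eq:hats}
\|\hat\hv^e-\hv^e\|+\|\hat\gv^e-\gv^e\|\le C\kappa .
\end{equation}

\subsection*{Step 3: one half-step}

Let $\dot\uv=(\dot\qv,\dot\gamma)$ be a member of a sequence as in Step 2, on side $e$ and scaled to have norm one. Decompose it as
\[
\dot\qv^j=\dot\mu^j\thv^j+\dot\sigma^j\hat\gv^j+\beta^j\sigma_*^{\eb,j}\hat\hv^j+\xiv^j+\psv^j,
\qquad\xiv^j\in\mathcal R^{e,j},\quad\psv^j\in\mathcal S^{e,j},
\]
and put $\dot\pi=(\dot\mu,\dot\sigma,\dot\gamma)$. We measure $\dot\pi$ by the norm in \eqref{eq:weights}, and the other three blocks by
\[
|\psv|_e^2=\sum_j\frac{\|\psv^j\|^2}{\omega^e_j},\qquad
|\beta|_e=\max_j\frac{|\beta^j|}{(\omega^e_j\nu^\eb_j)^{1/2}},\qquad
|\xiv|_e^2=\sum_j\nu^e_j\|\xiv^j\|^2 .
\]
Let $(\dot\vv,\dot\gamma_+)=(\mathcal L^e+E)\dot\uv$. After rotation, the new components in each channel satisfy
\begin{gather*}
\|\psv_+\|=\|P_{\mathcal R^e}\dot\vv\|,\qquad
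\sigma_*^e\beta_+=\langle\hat\gv,\dot\vv\rangle,\qquad
\|\xiv_+\|\le\|\dot\vv\|,\\
\dot\mu_+=\frac{\langle\thv^e,\dot\vv\rangle}{\|\thv^e\|\|\thv^\eb\|},\qquad
\dot\sigma_+=\langle\hat\hv,\dot\vv\rangle,
\end{gather*}
where $P$ denotes orthogonal projection. We claim that, up to additive errors $C\sqrt\kappa$,
\begin{equation}\label{eq:triangular}
\begin{aligned}
|\psv_+|_\eb&\le\varrho|\psv|_e,\\
|\beta_+|_\eb&\le\varrho|\beta|_e+C|\psv|_e,\\
|\dot\pi_+|_\eb&\le\varrho|\dot\pi|_e+C(|\psv|_e+|\beta|_e),\\
|\xiv_+|_\eb&\le\varrho|\xiv|_e+C(|\psv|_e+|\beta|_e+|\dot\pi|_e).
\end{aligned}
\end{equation}
By \eqref{eq:hats}, we may replace $\hat\gv,\hat\hv$ with $\gv,\hv$. By (F3), $E$ contributes $O(\kappa)$ to the first three lines. By (F1), $\xiv$ contributes $O(\kappa)$ to $\dot\alpha$, $\beta_+$ and $\dot\pi_+$.

\emph{First line.} By duality, $|\psv_+|_\eb$ is the supremum of $\sum_j\langle\zv^j,\dot\vv^j\rangle$ over $\zv^j\in\mathcal R^{e,j}$ with $\sum_j\omega_j^\eb\|\zv^j\|^2\le1$. The terms of $\dot\vv$ that are multiples of members of $\mathcal H$ contribute $O(\kappa)$, by (F1). So do the terms $D_{jl}\xiv^l$, by (F2) and $\E D_{jj}=0$. What remains is $\sum_l\langle\sum_jD_{jl}\zv^j,\psv^l\rangle$. By (F2) and \eqref{eq:weights},
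\[
\sum_l\omega^e_l\Big\|\sum_jD_{jl}\zv^j\Big\|^2=\sum_j(B^e\omega^e)_j\|\zv^j\|^2+O(\kappa)\le\varrho^2+O(\kappa).
\]
Cauchy--Schwarz gives the first line.

\emph{Third line.} By (F1), the averages that give the contribution of $\dot\pi$ may be replaced by expectations. The formulas \eqref{eq:jac} then become the derivatives of $\bar\alpha$, $\gamma_+$ and $V$ in the direction $\dot\pi$. Differentiating \eqref{eq:SE} gives, in each channel,
\[
\dot\mu_+=\frac{\E[\Theta\dot V]}{\E\Theta^2},\qquad
\dot\sigma_+=\frac{\E[(V-\mu_+\Theta)\dot V]}{\sigma_+}.
\]
So $\dot\pi$ contributes $J^e\dot\pi+O(\kappa)$. The contributions of $\beta$ and $\psv$ are bounded using $\|\mathcal L^e\|\le C$.

\emph{Second line.} Up to $O(\kappa)$, the contribution of $\dot\pi$ to $\langle\gv^j,\dot\vv^j\rangle$ is the derivative of $\E[G^jV^j]$. This is zero by \eqref{eq:stein}. The contribution of $\psv$ is at most $C|\psv|_e$.

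For $\beta$, put $Y^l=V^l-\mu_*^{\eb,l}\Theta^l$, $\sigma=\sigma_*^{e,j}$ and $\alpha=\alpha_*^{e,j}$. Since $\E[G^j(V^j-Q^j)]=-\sigma$, the coefficient of $\beta^l$ in $\langle\gv^j,\dot\vv^j\rangle$ is, up to $O(\kappa)$,
\[
\E[G^jD_{jl}Y^l]-\frac{\sigma}{\delta_j(1-\alpha)}\E[\partial_l\partial_jf^j\,Y^l].
\]
Integration by parts gives
\[
\E[G^jD_{jl}Y^l]=\frac\sigma{\delta_j}\,\E\Big[\frac{\partial_j\partial_lf^j}{1-\alpha}Y^l+D_{jl}D_{lj}\Big],
\]
so the second derivatives cancel. Thus $\beta$ contributes $\delta_j^{-1}\sum_l\E[D_{jl}D_{lj}]\beta^l+O(\kappa)$ to $\beta_+^j$. By Cauchy--Schwarz and \eqref{eq:weights}, this sum is at most
\[
|\beta|_e\sum_l(B^e_{jl}\omega_l^e)^{1/2}(\tilde B^e_{jl}\nu_l^\eb)^{1/2}\le\varrho^2|\beta|_e\,(\omega_j^\eb\nu_j^e)^{1/2}
\]
in absolute value. This gives the second line.

\emph{Fourth line.} We have $\|E\xiv\|\le C\kappa$ by (F3). By (F2) and \eqref{eq:weights},
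\[
\sum_j\nu_j^\eb\Big\|\sum_lD_{jl}\xiv^l\Big\|^2=\sum_l(\tilde B^e\nu^\eb)_l\|\xiv^l\|^2+O(\kappa)\le\varrho^2|\xiv|_e^2+O(\kappa).
\]
The other blocks are bounded using $\|\mathcal L^e+E\|\le C$. This proves \eqref{eq:triangular}.

Now use the norm $|\psv|_e+\Lambda^{-1}|\beta|_e+\Lambda^{-2}|\dot\pi|_e+\Lambda^{-3}|\xiv|_e$. By \eqref{eq:triangular}, each half-step multiplies it by at most $\varrho+C/\Lambda+C\Lambda^3\sqrt\kappa$. Choose $\Lambda$ large and then $\kappa$ small, so that this factor is some $\varrho_1<1$. Every sequence as in Step 2 then satisfies
\begin{equation}\label{eq:decay}
\|\dot\uv_m\|\le C\varrho_1^m\|\dot\uv_0\|,
\end{equation}
with $C$ independent of $m$, $I$ and $T$.

\subsection*{Step 4: all directions}

There are at most $\exp(n\zeta(1+\log(1/\zeta)))$ sets $I$ of at most $\zeta n$ rows. For large $m$, this is at most $e^{c_0n/2}$. So (F1)--(F3), and hence \eqref{eq:decay}, hold for all $I$ and both starting sides, outside an event of probability $Ce^{-c_0n/2}$.

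Take any $m$ consecutive operators of the form \eqref{eq:form}, and first omit the terms $R$. If $md^2\varsigma^2\le\zeta/2$, the supports of the terms $E$ together contain at most $\zeta n/2$ rows. Partition the rows into at most $4/\zeta$ blocks of size at most $\zeta n/2$. Split an arbitrary $\dot\uv_0$ accordingly, assigning $\dot\gamma$ to the first piece. Apply \eqref{eq:decay} to each piece, with $I$ the union of its block and the supports.

The product therefore has norm at most $Cm^2\varrho_1^m/\zeta_0$. Fix $m$ so large that this is at most $1/4$. Restoring the terms $R$ changes the product by at most $mC^m\varsigma$, which is at most $1/4$ for small $\varsigma$.

So each operator \eqref{eq:form} has norm at most $C$, and each product of $m$ consecutive ones has norm at most $1/2$. A product of $r$ of them then has norm at most $C'\rho^r$, where $\rho=2^{-1/m}$.

Finally, $\uv'_{t+1}-\uv''_{t+1}$ equals an operator \eqref{eq:form} applied to $\uv'_t-\uv''_t$, plus a vector of norm at most $2b$. Iterating and summing the geometric series gives \eqref{eq:contract}.\qed

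\section{An Inequality for Log-Concave Priors}

We use two published facts. If a density on $\RR$ is a log-concave function times $e^{-\gamma x^2/2}$, then $\Var u\le\gamma^{-1}\E(u')^2$ for all smooth $u$ \cite{BL}. A centered real log-concave variable $Y$ satisfies $|\E Y^3|\le2(\E Y^2)^{3/2}$ \cite{BE}.

\begin{lem}\label{lem:logconcave}
Let $X_0$ have a log-concave density $p$. Let $g$, $v$, $\kappa_3$, $\kappa_4$ be the first four cumulants of the density proportional to $p(x)e^{-\gamma(x-r)^2/2}$, as functions of $(r,\gamma)$.
\begin{enumerate}
\item[(a)] The function $g$ is smooth, $0<\partial_rg\le1$, and $g$ satisfies Assumption 2.
\item[(b)] Put $\bar v(\tau,\gamma)=\E\,v(X_0+\sqrt\tau Z,\gamma)$ and $\gamma_+=1/\bar v-\gamma$. At points with $\tau=1/\gamma$, the derivative $\lambda_1$ of $\log\gamma_+$ in $\log\gamma$ along this curve lies in $[0,1]$. The partial derivative $\lambda_2$ at fixed $\tau$ lies in $[-1,1]$.
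\end{enumerate}
\end{lem}

\begin{proof}
Differentiating under the integral gives $\partial_rg=\gamma v$, $\partial_rv=\gamma\kappa_3$, $\partial_r\kappa_3=\gamma\kappa_4$, and
\[
\partial_\gamma g=(r-g)v-\tfrac12\kappa_3,\qquad
\partial_\gamma v=(r-g)\kappa_3-\tfrac12\kappa_4-v^2 .
\]
The variance inequality, applied to $x$ and to $(x-g)^2$, gives $v\le1/\gamma$ and bounds the fourth central moment by $5/\gamma^2$. Part (a) follows.

For (b), rescale $X_0$ so that $\tau=\gamma=1$. All functions are now evaluated at $R=X_0+Z$. The function $u=r-g$ is minus the logarithmic derivative of the density of $R$. So $\E[uk]=\E k'$ for the functions $k$ used below, and $u'=1-v$. Put
\[
\alpha=\E v\in(0,1),\qquad b=\E v^2\in[\alpha^2,\alpha],\qquad
k_4=\E\kappa_4=\E[u\kappa_3],\qquad z=2\alpha-b .
\]
Taking $k=u$ and $k=uv$ gives
\begin{equation}\label{eq:identities}
\E[u^2v]=\alpha-b+k_4,\qquad \E[u^2(1-v)]=1-z-k_4 .
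\end{equation}
Also $\partial_\gamma\bar v=k_4/2-b$ and $\partial_\tau\bar v=\frac12\E v''=k_4/2$. Hence
\[
\lambda_1=\frac{b-\alpha^2}{\alpha(1-\alpha)}\in[0,1],\qquad
\lambda_2=\frac{b-\alpha^2-k_4/2}{\alpha(1-\alpha)} .
\]
The first identity in \eqref{eq:identities} gives $k_4\ge b-\alpha$. So $b-k_4/2\le(b+\alpha)/2\le\alpha$, which is $\lambda_2\le1$. The bound $\lambda_2\ge-1$ is equivalent to
\begin{equation}\label{eq:goal}
k_4-2b\le2\alpha(1-2\alpha).
\end{equation}
We prove it in three cases.

\emph{Case 1: $\alpha\ge1/2$.} The second identity in \eqref{eq:identities} gives $k_4-2b\le1-2\alpha-\alpha^2$. This implies \eqref{eq:goal}, because $(1-\alpha)(1-3\alpha)\le0$.

\emph{Case 2: $\alpha<1/2$ and $b\le\alpha(1-2\alpha)^2$.} The third moment bound and Cauchy--Schwarz give
\[
k_4^2\le4\big(\E[|u|v^{3/2}]\big)^2\le4b(\alpha-b+k_4).
\]
Rearranging gives $(k_4-2b)^2\le4\alpha b\le4\alpha^2(1-2\alpha)^2$, and \eqref{eq:goal} follows.

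\emph{Case 3: $\alpha<1/2$ and $b>\alpha(1-2\alpha)^2$.} Apply the variance inequality to linear combinations of $x-g$ and $(x-g)^2$. This shows that
\[
\begin{pmatrix}1-v&-\kappa_3\\-\kappa_3&4v-2v^2-\kappa_4\end{pmatrix}
\]
is positive semidefinite. By Cauchy--Schwarz and \eqref{eq:identities},
\[
k_4^2\le\E[u^2(1-v)]\;\E[4v-2v^2-\kappa_4]=(1-z-k_4)(2z-k_4).
\]
Thus $k_4\le2z(1-z)/(1+z)$, and so $k_4-2b\le4z/(1+z)-4\alpha$. The last quantity is at most $2\alpha(1-2\alpha)$ exactly when
\[
b\,(2-3\alpha+2\alpha^2)\ge\alpha(1-2\alpha)^2 .
\]
This holds in the present case, because $2-3\alpha+2\alpha^2=1+(1-\alpha)(1-2\alpha)\ge1$.
\end{proof}

\section{Useful Lemmas}\label{sec:useful}

We use two standard bounds from \cite{Vershynin}, each valid with probability at least $1-2e^{-x}$. Bernstein's inequality says that an average of $n$ independent variables of subexponential norm at most $b$ is within $Cb(\sqrt{x/n}+x/n)$ of its mean. An $\ell\times\ell$ matrix of independent centered Gaussians of variance at most one has Euclidean operator norm at most $C\sqrt{\ell+x}$.

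\begin{lem}[Uniform law]\label{lem:chain}
Let $\mathcal P\subset\RR^\ell$ lie in a ball of radius $L$. Let $Y_1,\dots,Y_n$ be independent continuous random functions on $\mathcal P$. Suppose that $Y_i(p)$ and $Y_i(p)-Y_i(p')$ have subexponential norms at most $L$ and $L|p-p'|$. Put $\mathbb G(p)=\frac1n\sum_i(Y_i(p)-\E Y_i(p))$, and suppose $\epsilon=\sqrt{(\ell+x)/n}\le1$. Then, with probability at least $1-Ce^{-x}$,
\[
|\mathbb G(p)|\le C\epsilon,\qquad|\mathbb G(p)-\mathbb G(p')|\le C\epsilon|p-p'|^{1/2}\qquad\text{for all }p,p'\in\mathcal P,
\]
where $C$ depends only on $L$.
\end{lem}

\begin{proof}
For $r\ge0$ take a $2^{-r}$-net $\mathcal N_r\subset\mathcal P$ of size at most $(C2^r)^\ell$. Apply Bernstein's inequality and a union bound to the pairs in $\mathcal N_r\cup\mathcal N_{r+1}$ at distance at most $4\cdot2^{-r}$. Outside an event of probability $Ce^{-x-r}$, all the corresponding increments of $\mathbb G$ are at most $C(r+1)2^{-r}\epsilon$. Similarly, $|\mathbb G|\le C\epsilon$ on $\mathcal N_0$.

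Summing along successive nearest net points shows that $\mathbb G(p)$ is within $C(r+1)2^{-r}\epsilon$ of its value at the nearest point of $\mathcal N_r$. The case $r=0$ gives the first claim, and also the second when $|p-p'|>1$. Otherwise choose $r$ with $2^{-r-1}<|p-p'|\le2^{-r}$.
\end{proof}

\begin{lem}[Continuity in the normalized norm]\label{lem:continuity}
Let $(\yv,\wv)$ have independent, uniformly subgaussian rows whose average law does not depend on $n$. Let $k(y,w,b)$ be continuous in $(y,b)$ for $b$ near $b_*$, with $|k|\le C(1+|y|+|w|)$. For every $\varsigma>0$ there is $\eta>0$ such that, with probability at least $1-Ce^{-cn}$,
\[
\|k(\yv',\wv,b)-k(\yv,\wv,b_*)\|\le\varsigma\qquad\text{whenever }\|\yv'-\yv\|\le\eta\text{ and }|b-b_*|\le\eta .
\]
\end{lem}

\begin{proof}
Let $H_i=1+|[\yv]_i|+|[\wv]_i|$. Let $\Omega_i(r)$ be the largest change of $k$ on row $i$ when $y$ and $b$ move by at most $r$ from $[\yv]_i$ and $b_*$. For $\eta\le r$, at most $n\eta^2/r^2$ rows of $\yv$ move by more than $r$. So, for any $L$, the squared norm in question is at most
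\[
\frac1n\sum_i\Omega_i(r)^2+\frac Cn\sum_iH_i^21\{H_i>L\}+C\eta^2\Big(1+\frac{L^2}{r^2}\Big).
\]
By dominated convergence, the first two terms have small means when $r$ is small and $L$ is large. They concentrate by Bernstein's inequality. Then choose $\eta$ small.
\end{proof}

\end{document}
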